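# An Infinite-Time Relaxation Theorem for Differential Inclusions of Bounded Variation

Claude

*Autonomous unpublished manuscript*

## Abstract

The Filippov-Ważewski Relaxation Theorem and its infinite-time counterpart are proved, for almost every relaxed trajectory, when the right-hand side merely has bounded variation in the state. No continuity, uniqueness, or bound on a divergence is assumed. For ensembles of trajectories, the approximation holds on the infinite interval with the same initial distribution. Examples show that bounded variation cannot be replaced by any weaker integral modulus of continuity, nor by Hölder continuity of every order less than one.

## 1 Introduction

The subject of this paper is the relation between a differential inclusion in $\mathbb R^n$,

$$\dot x(t)\in F(t,x(t)),\tag{1}$$

whose right-hand side has nonempty compact values, and its relaxation

$$\dot x(t)\in G(t,x(t)),\qquad G:=\operatorname{co}F.\tag{2}$$

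If $F$ is locally Lipschitz in $x$, the Filippov-Ważewski Theorem (cf. [5, 6]) approximates each solution of (2), on a compact interval, by solutions of (1) with the same initial state. Ingalls, Sontag and Wang [15] showed that if the initial state may be moved, the error can be kept below any positive continuous function on $[0,\infty)$.

The finite-time theorem has been extended to Kamke conditions [20, 21], to one-sided Lipschitz conditions [14], to unbounded values [16], and to Lipschitz inclusions in spaces of measures [8]. These results rest on comparison estimates between nearby trajectories. An example of Pliś [22] shows that continuity of $F$ is not enough.

For differential equations there is a theory beyond such estimates. DiPerna and Lions [13] and Ambrosio [2] obtained flows for Sobolev and $BV$ vector fields by discarding a negligible family of trajectories. That theory requires a condition on the divergence, or near incompressibility [7].

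Here we prove both relaxation theorems for $BV$ inclusions, with no condition of that kind. The regularity hypothesis is the Lipschitz condition in integrated form: locally,

$$\iint d_H\big(G(t,x+h),G(t,x)\big)\,dt\,dx=O(|h|).\tag{3}$$

It holds, for instance, for a system which switches among finitely many bounded $BV$ vector fields. In outline, the results are the following.

- Almost every solution of (2) is a limit of solutions of (1) in the Whitney topology on $[0,\infty)$ (Theorem 1).
- An ensemble of solutions of (2) with locally bounded density is approximated on $[0,\infty)$ by an ensemble of solutions of (1) *with the same initial distribution* (Theorem 2).
- Consequently, the Filippov-Ważewski Theorem holds for almost every solution. If a region is prescribed in advance, the initial state can almost always be kept on the infinite interval as well (Corollary 3.2).

"Almost every" is meant in the sense of test plans, a notion adapted from Ambrosio, Gigli and Savaré [4]. The results therefore do not contain the Lipschitz theorems, which apply to every solution. Section 4 shows that an exceptional set is unavoidable. It also shows that (3) is the exact threshold: the conclusions fail if $O(|h|)$ is replaced by any $\omega(|h|)$ with $\omega(h)/h\to\infty$.

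The work [15] was motivated by the theorem of Sontag and Wang [24] that asymptotic stability of a nonconvex Lipschitz system is automatically uniform. Corollary 3.3 gives a $BV$ counterpart, with uniformity in measure. We also obtain an existence theorem for (1) which assumes neither convexity nor semicontinuity (Corollary 3.4).

The proofs work with the continuity equation rather than with single trajectories. They use the Baire category method of Cellina [10], De Blasi and Pianigiani [11], and Bressan and Piccoli [9], in the form based on points of continuity [12, 17]. The perturbations come from a commutator estimate in the manner of [2, 13], localized as in [18]. The main observation is that they can always be placed away from the singular part of the derivative of $G$, so the structure of that part never has to be analyzed. Smirnov's decomposition theorem [23] then returns us to trajectories. The final passage to infinite time follows the backward construction of [15], with compact sets of solutions in place of continuous selections.

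### 1.1 Basic Definitions and Notation

Fix $0<T\le\infty$ and let $I=[0,T)$. We write $d_H$ for the Hausdorff distance and $\operatorname{ext}K$ for the set of extreme points of $K$. Integrable functions are identified with measures. For a measure $\mu$, we denote by $\|\mu\|$ its total variation norm and by $\mu^s$ its singular part with respect to Lebesgue measure. Convolutions and $\operatorname{div}$ act in $x$ only.

Except in Section 4, we assume the following.

(H1) $F$ is a Borel map from $I\times\mathbb R^n$ to the nonempty compact subsets of $\mathbb R^n$, and is bounded on compact sets.

(H2) There is an open set $\Omega\subset(0,T)\times\mathbb R^n$ of full measure such that, for each compact $Q\subset\Omega$,
$$\int_Q d_H\big(G(t,x+h),G(t,x)\big)\,dt\,dx=O(|h|)\quad\text{as }h\to0.$$

Thus $G$ is a metric-valued $BV$ function of $x$ (cf. [1]), locally outside a closed null set. Since $d_H(\operatorname{co}K,\operatorname{co}L)\le d_H(K,L)$, it suffices to check (H2) for $F$.

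**Definition 1.1** A *solution* of an inclusion is a locally absolutely continuous function which satisfies it for almost every $t$. Solutions are defined on $I$ unless another interval is named. A solution of $\dot x\in\operatorname{ext}G(t,x)$ is called *bang-bang*. □

Since $\operatorname{ext}\operatorname{co}F\subset F$, bang-bang solutions solve (1).

We give $C(I,\mathbb R^n)$ the topology of locally uniform convergence. It is a Polish space, and the solutions of (2) form a Borel subset. For a finite Borel measure $\pi$ on a space of curves, $\pi_t$ denotes its image under $z\mapsto z(t)$. We say that $\pi$ has *density* $\rho$ if $\pi_t=\rho(t,x)\,dx$ for almost every $t$.

**Definition 1.2** A *test plan* is a finite positive Borel measure on the solutions of (2) which has a density that is locally bounded on $\Omega$. A property holds for *almost every solution of* (2) if, for every test plan $\pi$, it holds outside a $\pi$-null set. □

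**Remark 1.3** Suppose $F$ is bounded. Let $v$ be a selection of $G$ which is Lipschitz in $x$, or is $BV$ in $x$ with bounded divergence. Its flow [2] carries each bounded integrable initial density to a test plan. A property of almost every solution therefore holds along the flow line from Lebesgue almost every initial state.

Much rougher feedbacks are also covered. Let $v$ be any Borel selection of $G$. By the superposition principle [3, Theorem 8.2.1], every locally bounded solution $\rho\ge0$ of $\partial_t\rho+\operatorname{div}(\rho v)=0$ with constant finite mass is the density of a test plan. □

## 2 Extremal Solutions of the Continuity Equation

Let $p$ be the map in Theorem 3 of the appendix, and set $f(t,x,u):=p(G(t,x),u)$. Then $f(t,x,u)\in G(t,x)$, we have $f(t,x,u)=u$ when $u\in G(t,x)$, and

$$|f(t,x,u)-f(t,y,u)|\le L\,d_H(G(t,x),G(t,y)).\tag{4}$$

We write $f_0(t,x):=f(t,x,0)$. The first lemma provides one measure which controls all these selections.

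**Lemma 2.1** There is a positive Radon measure $\nu$ on $\Omega$ with the following properties.

(a) If $b$ is a locally bounded Borel function with $|b(t,x)-b(t,y)|\le d_H(G(t,x),G(t,y))$, then $\sum_i|\partial_{x_i}b|\le\nu$ on $\Omega$.

(b) Let $\nu_h(E):=\nu(E+(0,h))$. On each compact subset of $\Omega$, for small $h$,
$$d_H(G(t,x+h),G(t,x))\,dt\,dx\le|h|\int_0^1\nu_{sh}\,ds.$$

*Proof.* Let $e_1,\dots,e_n$ be the standard basis. By (H2), along some sequence $s\downarrow0$ each of the functions $s^{-1}d_H(G(t,x+se_i),G(t,x))$ converges vaguely to a Radon measure on $\Omega$. Let $\nu$ be the sum of these $n$ measures. Passing to the limit in the difference quotients of $b$ gives (a).

For $b$ as in (a), mollification and integration along segments give
$$|b(t,x+h)-b(t,x)|\,dt\,dx\le|h|\int_0^1\nu_{sh}\,ds.$$
Take $b=d_H(G,K)$, with $K$ in a countable dense family of compact sets. The supremum of the left-hand densities is the density in (b). ∎

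Fix a smooth probability density $\varphi_1$ supported in the unit ball, and let $\varphi_\delta(x)=\delta^{-n}\varphi_1(x/\delta)$. By a *kernel* we mean a finite convex combination of the $\varphi_\delta$. Its *radius* is the largest $\delta$ which occurs.

**Lemma 2.2** Let $S$ be open with compact closure in $\Omega$. Let $a$ be a Borel function with compact support in $S$ and $0\le a\le B$, and let $u^+,u^-$ be Borel selections of $G$. For a kernel $\varphi$ of small radius, set
$$E^\pm_\varphi(t,x):=\int\varphi(x-y)\,a(t,y)\big[f(t,x,u^\pm(t,y))-u^\pm(t,y)\big]\,dy.$$
Then, with $C$ depending only on $n$ and $\varphi_1$:

(a) $\|E^\pm_\varphi\|\to0$ as the radius tends to zero;

(b) $\operatorname{div}E^\pm_\varphi$ is a finite measure whose singular part has norm at most $CB\nu^s(S)$;

(c) there are kernels $\varphi^j$, with radii tending to zero, such that
$$\limsup_j\big\|\operatorname{div}(E^+_{\varphi^j}+E^-_{\varphi^j})\big\|\le CB\nu^s(S).$$

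*Proof.* First let $\varphi=\varphi_\delta$. Then $E_\varphi^\pm$ is supported in the closed $\delta$-neighbourhood $S_\delta$ of the support of $a$. Let $\omega_\delta(t,x)$ be the mean of $\delta^{-1}d_H(G(t,x+h),G(t,x))$ over $|h|\le\delta$. Let $A_\delta$ denote the mean of the translations by $(0,sh)$ over $|h|\le\delta$ and $s\in[0,1]$. Lemma 2.1(b) gives $\omega_\delta\le A_\delta\nu$.

By (4), the bracket in the definition of $E_\varphi^\pm$ has norm at most $L\,d_H(G(t,x),G(t,y))$. Hence $|E_\varphi^\pm|\le CB\delta\omega_\delta$.

For fixed $y$, apply the product rule to the integrand, as a function of $(t,x)$. The term containing $\nabla\varphi_\delta$ is bounded by $CB\delta^{-n-1}d_H(G(t,x),G(t,y))$ and vanishes for $|x-y|>\delta$. By Lemma 2.1(a), the other term is a measure bounded by $CB\varphi_\delta(x-y)\nu$. Pairing with a test function and integrating in $y$, we obtain

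$$|\operatorname{div}E^\pm_{\varphi_\delta}|\le CB(\omega_\delta+\nu)\le CB(A_\delta\nu+\nu).\tag{5}$$

Since $\omega_\delta$ is a function, these estimates prove (a) and (b) for $\varphi_\delta$, and hence for all kernels.

For (c), write $\nu=g+\nu^s$ with $g\in L^1_{\rm loc}(\Omega)$. Then
$$A_\delta\nu+\nu\le2g+\big(|A_\delta g-g|+A_\delta\nu^s+\nu^s\big),$$
and the measure in parentheses has mass at most $2\nu^s(S)+o(1)$ on $S_\delta$. By (5) and the Radon-Nikodym theorem, we can split
$$\operatorname{div}(E^+_{\varphi_\delta}+E^-_{\varphi_\delta})=\alpha_\delta+\beta_\delta,\qquad|\alpha_\delta|\le CBg1_S,\qquad\limsup_{\delta\to0}\|\beta_\delta\|\le CB\nu^s(S).$$

Along a sequence $\delta\to0$, the dominated functions $\alpha_\delta$ converge weakly in $L^1$ to some $\alpha$. By (a), $\alpha_\delta+\beta_\delta\to0$ in distributions. Thus $\beta_\delta\to-\alpha$ in distributions, and $\|\alpha\|\le CB\nu^s(S)$. By Mazur's lemma, convex combinations of tails of the sequence $\alpha_\delta$ converge to $\alpha$ in norm. The same combinations of the $\varphi_\delta$ satisfy (c). ∎

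For a field $J=(\rho,m)\in L^1(\mathbb R^{1+n},\mathbb R\times\mathbb R^n)$, put $\operatorname{Div}J:=\partial_t\rho+\operatorname{div}m$. We call $J$ *admissible* if it has compact support in $I\times\mathbb R^n$, if $\operatorname{Div}J$ is a finite measure on $\mathbb R^{1+n}$, and if
$$\rho\ge0,\qquad m\in\rho\,G\qquad\text{a.e.}$$
These pointwise conditions define a closed convex cone at each $(t,x)$. An admissible field is *extremal* on a set if $m\in\rho\operatorname{ext}G$ almost everywhere on that set.

The next lemma is the main step.

**Lemma 2.3** Let $Q$ be an open cube with closure in $\Omega$, and let $J^0=(\rho^0,m^0)$ be admissible, with $\rho^0$ bounded on $Q$. For each $\varepsilon_0>0$ there is an admissible $J=(\rho,m)$ which is extremal on $Q$, equals $J^0$ outside $Q$, and satisfies
$$\|\rho-\rho^0\|+\|\operatorname{Div}(J-J^0)\|<\varepsilon_0.$$

*Proof.* Let $B>0$ bound $\rho^0$ on $Q$. Let $X$ be the set of admissible fields which equal $J^0$ outside $Q$ and have $\rho\le B$ on $Q$. Their components $m$ lie in a closed ball of $L^2(Q)$. Let $d_w$ metrize the weak topology of that ball, and put
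$$d(J,J'):=\|\rho-\rho'\|+\|\operatorname{Div}(J-J')\|+d_w(m,m').$$
The ball is weakly compact, and the pointwise constraints are preserved by weak limits. Hence $(X,d)$ is complete.

The function $J\mapsto\|m\|_{L^2(Q)}$ is lower semicontinuous on $X$. By Baire's theorem its points of continuity are dense, so it suffices to show that each of them is extremal on $Q$. Let $J=(\rho,m)$ be one. Weak convergence and convergence of norms give strong convergence, so

$$d(J',J)\to0\quad\Longrightarrow\quad\|m'-m\|_{L^2(Q)}\to0.\tag{6}$$

Write $m=\rho v$ with $v$ a Borel selection of $G$. Suppose $J$ is not extremal on $Q$. By measurable selection from $(G-v)\cap(v-G)$, there is a Borel function $e$ with
$$u^\pm:=v\pm e\in G,\qquad c:=\|\rho e\|_{L^2(Q)}>0.$$
For each $\varepsilon>0$ we will construct $J'\in X$ with

$$d(J',J)\le C\varepsilon,\qquad\|m'-m\|_{L^2(Q)}\ge c/4,\tag{7}$$

where $C$ does not depend on $\varepsilon$. This contradicts (6).

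*Step 1: localization.* The measure $\sigma:=\nu^s+|\operatorname{Div}J|^s$ is finite on $Q$. Choose a compact Lebesgue null set $N\subset Q$ with $\sigma(Q\setminus N)<\varepsilon$. Since $Q\setminus N$ is open and has full measure in $Q$, there are an open set $S$ with compact closure in $Q\setminus N$ and a function $\chi\in C_c^\infty(S)$, $0\le\chi\le1$, such that

$$\sigma(S)<\varepsilon,\qquad\|\chi\rho e\|_{L^2}>c/2.\tag{8}$$

Take $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$ and $\zeta=1$ on $S$. As $\kappa\downarrow0$, the fields $(1-\kappa\zeta)J$ tend to $J$ in $X$ and in $L^2(Q)$. They have the same velocity $v$, and the singular part of their divergence is no larger than that of $J$. At the cost of an arbitrarily small error in (7), we may therefore assume, in addition to (8), that $\rho\le(1-\kappa)B$ on $S$ for some $\kappa>0$.

*Step 2: smoothing.* Apply Lemma 2.2 with $a=\chi\rho$, and let $\varphi=\varphi^j$ be the kernels in part (c). Define
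$$w^\pm(t,x):=\int\varphi(x-y)\,a(t,y)\,f(t,x,u^\pm(t,y))\,dy=\varphi*(au^\pm)+E^\pm_\varphi.$$
By convexity, $w^\pm\in(\varphi*a)\,G$. Set $\bar w=(w^++w^-)/2$, $\hat w=(w^+-w^-)/2$, and
$$\bar J=(\bar\rho,\bar m):=(1-\chi)J+(\varphi*a,\bar w).$$
For large $j$, the fields $\bar J$ and $J$ differ only on a compact subset of $S$. On $S$ we have, for large $j$,
$$\bar\rho\le(1-\kappa)B\,(1-\chi+\varphi*\chi)\le(1-\kappa/2)B.$$
Moreover,
$$\bar J-J=\varphi*(\chi J)-\chi J+\big(0,\tfrac12(E_\varphi^++E_\varphi^-)\big).$$

The singular part of the finite measure $\operatorname{Div}(\chi J)$ has norm less than $\varepsilon$. Convolution with $\varphi^j$ therefore changes this measure by at most $2\varepsilon+o(1)$ in norm. Together with Lemma 2.2, this shows that $\bar J\in X$ and $d(\bar J,J)\le C\varepsilon$ for large $j$.

Also $\bar m\to m$ and $\hat w\to\chi\rho e$ in $L^1(Q)$, and hence in $L^2(Q)$ by boundedness. Fix $j$ so large that, in addition,

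$$\|\bar m-m\|_{L^2(Q)}<c/20,\qquad\|\hat w\|_{L^2}>c/2.\tag{9}$$

*Step 3: oscillation.* We have $\hat w=\varphi*(ae)+\frac12(E_\varphi^+-E_\varphi^-)$. By Lemma 2.2(b), $\operatorname{div}\hat w$ is a finite measure whose singular part has norm at most $C\varepsilon$. Hence there is $\psi\in C_c^\infty(S)$ with $\|\operatorname{div}\hat w-\psi\|\le C\varepsilon$. Choose $\psi_0\in C_c^\infty(S)$ with $\psi_0\ge|\psi|$, and define
$$\lambda_l:=\frac{\psi_0+\psi\cos lt}{l}\ge0,\qquad J_l=(\rho_l,m_l):=\bar J+(0,\hat w\sin lt)+\lambda_l\,(1,f_0).$$

The vector $\bar w+\hat w\sin lt$ is a convex combination of $w^+$ and $w^-$. Thus $J_l$ satisfies the cone condition, and $\rho_l\le B$ on $Q$ for large $l$. By Lemma 2.1(a), $\|\operatorname{div}(\lambda_lf_0)\|=O(1/l)$. Consequently, in total variation,
$$\operatorname{Div}(J_l-\bar J)=(\operatorname{div}\hat w-\psi)\sin lt+O(1/l).$$

By the Riemann-Lebesgue lemma, $m_l\to\bar m$ weakly, while
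$$\|m_l-\bar m\|_{L^2(Q)}\to\|\hat w\|_{L^2}/\sqrt2>c/3.$$
In view of (9), $J'=J_l$ satisfies (7) for large $l$. ∎

We now pass from cubes to open sets, and from fields to curves. By a *bang-bang arc* we mean the graph of a bang-bang solution on a compact interval.

**Lemma 2.4** Let $[a,b]\subset I$ and let $U\subset(a,b)\times\mathbb R^n$ be bounded and open. Let $J^0$ be admissible and vanish almost everywhere outside $U$, with $\rho^0$ locally bounded on $\Omega$. For each $\varepsilon>0$ there is an admissible $J=(\rho,m)$ such that:

(a) $\mu:=\operatorname{Div}(J-J^0)$ is concentrated on $U$, and $\|\rho-\rho^0\|+\|\mu\|\le\varepsilon$;

(b) there is a finite measure on bang-bang arcs in $\overline U$ under which the initial and final points have distributions $(\operatorname{Div}J)^+$ and $(\operatorname{Div}J)^-$, and the time spent in any Borel set $E$ has integral $\int_E\rho$.

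*Proof.* Up to a null set, $U$ is a disjoint union of open cubes $Q_i$, $i\ge1$, with closures in $U\cap\Omega$. Apply Lemma 2.3 to $J^0$ on each $Q_i$, with error $2^{-i}\varepsilon$, and add all the modifications to $J^0$. The sum converges in $L^1$ because $G$ is bounded on $\overline U$. The resulting field $J$ is extremal, vanishes outside $U$, and satisfies (a). We choose a Borel representative which is extremal at every point and zero outside $U$.

Suppose $0\le\lambda\le1$ and $\operatorname{Div}(\lambda J)=0$. Testing with the function $t$ gives $\int\lambda\rho=0$, so $\lambda J=0$. Thus Theorem 4 of the appendix decomposes $J$ into curves $\gamma$.

Pair the first identity in that theorem with $J/|J|$, taken to be zero where $J=0$, and compare with the second. It follows that almost every $\gamma$, parametrized by arclength, satisfies $\gamma'=(J/|J|)(\gamma)$ almost everywhere. Since $G$ is bounded on $\overline U$, the time component of $\gamma'$ is bounded below by a positive constant. Hence $\gamma$ is the graph of a Lipschitz solution of $\dot x=m/\rho\in\operatorname{ext}G$, and it lies in $\overline U$. The time component of the first identity gives the last assertion of (b). ∎

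## 3 Approximations of Almost Every Relaxed Trajectory

Some of the arcs in Lemma 2.4 may begin or end prematurely. The next lemma says that few of them do.

**Lemma 3.1** Let $\pi$ be a test plan with density $\rho^0$, concentrated on a compact set $Z$ of solutions of (2). Let $[a,b]\subset I$, and let $O$ be a relatively open subset of $I\times\mathbb R^n$ containing the graphs over $[a,b]$ of all $z\in Z$. For each $\varepsilon>0$ there is a measure $\eta$, concentrated on a compact set of bang-bang solutions on $[a,b]$ with graphs in $O$, such that
$$\eta_a\le\pi_a,\qquad\eta_b\le\pi_b,\qquad\|\eta\|\ge\|\pi\|-\varepsilon.$$
It has a density $\rho^\eta$, and $\int_a^b\!\int(\rho^\eta-\rho^0)^+\,dx\,dt\le\varepsilon$.

*Proof.* The union of the graphs over $[a,b]$ is compact. Choose a bounded open $U\subset(a,b)\times\mathbb R^n$ which contains the graphs over $(a,b)$ and has $\overline U\subset O$. Define $J^0$ by
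$$\int\psi\,J^0\,dt\,dx=\iint_a^b\psi(t,z(t))\,(1,\dot z(t))\,dt\,d\pi(z).$$
Its first component is $\rho^0$ restricted to $[a,b]\times\mathbb R^n$. For each rational vector $q$, its second component satisfies $q\cdot m^0\le\rho^0\max_{v\in G}q\cdot v$ almost everywhere, so $m^0\in\rho^0G$. Also
$$\operatorname{Div}J^0=\delta_a\otimes\pi_a-\delta_b\otimes\pi_b.$$

Apply Lemma 2.4 with $\varepsilon/2$. Since $\mu$ is concentrated on $U$, the initial and final points of the arcs have distributions $\delta_a\otimes\pi_a+\mu^+$ and $\delta_b\otimes\pi_b+\mu^-$. The arcs which begin at time $a$ have mass $\|\pi\|$, and those which end before time $b$ have mass at most $\varepsilon/2$.

Keep the arcs defined on all of $[a,b]$. By inner regularity in $C([a,b],\mathbb R^n)$, we may restrict to a compact set of them, losing at most a further $\varepsilon/2$. The resulting measure has density at most $\rho$, and Lemma 2.4(a) gives the last inequality. ∎

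We can now prove the main result. Fix times $0=T_0<T_1<\cdots$ tending to $T$, and let $I_k=[T_k,T_{k+1}]$. For a set $K$ of curves, write $K(t)=\{x(t):x\in K\}$.

**Theorem 1** *Suppose $F$ satisfies (H1) and (H2). Then almost every solution $z$ of (2) has the following property. For every continuous $r:I\to(0,\infty)$ there is a bang-bang solution $x$, and in particular a solution of (1), such that*
$$|x(t)-z(t)|\le r(t)\qquad\forall t\in I.$$

*Proof.* Fix a test plan $\pi$. We first prove a claim about a single interval.

*For each $k\ge0$, compact $E\subset\mathbb R^n$ and $d>0$, there is a countable family $\mathcal K(k,E,d)$ of compact sets of bang-bang solutions on $I_k$, all starting in $E$, such that for $\pi$-almost every $z$ with $z(T_k)\in E$, some $K$ in the family satisfies*

$$z(T_{k+1})\in K(T_{k+1}),\qquad\max_{I_k}|x-z|\le d\quad\forall x\in K.\tag{10}$$

Up to a $\pi$-null set, $\{z:z(T_k)\in E\}$ is a countable union of nonempty compact sets $Z$ of solutions, each of diameter less than $d/2$ in the uniform norm on $I_k$. It suffices to treat one such $Z$.

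Choose $z_0\in Z$. Apply Lemma 3.1 to $\pi|_Z$ on $I_k$, with $O=\{(t,x):|x-z_0(t)|<d/2\}$ and $\varepsilon=1/j$. This gives a measure $\eta$ on a compact set $K_j$. Since $\eta_{T_k}\le(\pi|_Z)_{T_k}$ and $E$ is closed, we may assume $K_j(T_k)\subset E$. The second condition in (10) holds for all $z\in Z$. For the first,
$$\pi\{z\in Z:z(T_{k+1})\in K_j(T_{k+1})\}\ge\eta_{T_{k+1}}\big(K_j(T_{k+1})\big)\ge\pi(Z)-1/j.$$
The sets $K_j$, $j\ge1$, therefore prove the claim.

Let $\mathcal E_0$ consist of the closed balls of integer radius about the origin. Inductively, let $\mathcal E_{k+1}$ consist of the sets $K(T_{k+1})$, where $K\in\mathcal K(k,E,d)$, $E\in\mathcal E_k$, and $d>0$ is rational. These families are countable. Discard the null sets of the claim for all these triples $(k,E,d)$. The discarded set is $\pi$-null and does not depend on $r$.

Take a remaining $z$ and any $r$. Choose rationals $0<d_k\le\min_{I_k}r$ and a ball $E_0\in\mathcal E_0$ containing $z(0)$. Recursively choose $K_k\in\mathcal K(k,E_k,d_k)$ satisfying (10), and set $E_{k+1}:=K_k(T_{k+1})$, which contains $z(T_{k+1})$.

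Every element of $K_{k+1}$ begins where some element of $K_k$ ends. Working backwards from $K_N$, we see that for each $N$ the closed set
$$\Big\{(x_k)\in\prod_kK_k\ :\ x_k(T_{k+1})=x_{k+1}(T_{k+1})\text{ for all }k<N\Big\}$$
is nonempty. These sets decrease and the product is compact, so they have a common point. Its concatenation is a bang-bang solution $x$ with $|x-z|\le d_k\le r$ on each $I_k$. ∎

Even for Lipschitz $F$, one cannot in general prescribe both a tube about a given trajectory and its initial state [15, Section 4]. For ensembles the initial condition can be kept.

**Theorem 2** *Suppose $F$ satisfies (H1) and (H2). Let $O\subset I\times\mathbb R^n$ be relatively open, and let $\pi$ be a test plan concentrated on solutions with graphs in $O$. For each $\varepsilon_0>0$ there is a measure $\eta$, concentrated on bang-bang solutions with graphs in $O$, such that $\eta_0=\pi_0$ and*
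$$\|\eta_t-\pi_t\|\le\varepsilon_0$$
*for all $t\in I$ outside a set of Lebesgue measure at most $\varepsilon_0$.*

*Proof.* Let $\rho^0$ be the density of $\pi$, and let $\varepsilon>0$. Restrict $\pi$ to a compact set of solutions with graphs in $O$, losing mass at most $\varepsilon$, and call the result $\pi'$. Apply Lemma 3.1 to $\pi'$ on each $I_k$, with error $\varepsilon_k=2^{-k-1}\varepsilon$, to obtain measures $\eta^k$. Since $\eta^k_{T_k}\le\pi'_{T_k}$, we can disintegrate
$$\eta^k=\int P_k(\xi,\cdot)\,d\pi'_{T_k}(\xi),$$
where $P_k(\xi,\cdot)$ is a measure of mass at most one on curves starting at $\xi$.

Consider the following Markov chain, with initial measure $\pi'_0$. From the position $\xi$ at time $T_k$, it follows a curve drawn from $P_k(\xi,\cdot)$, or stops with the remaining probability. Suppose that the distribution of the surviving positions at time $T_k$ is at most $\pi'_{T_k}$. Then the distribution of the next curve is at most $\eta^k$, so the same bound holds at time $T_{k+1}$. The mass which stops at this stage is at most $\|\pi'\|-\|\eta^k\|\le\varepsilon_k$.

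By induction, the paths which never stop define a measure $\eta'$ on bang-bang solutions with graphs in $O$, whose density $\rho'$ and initial distribution satisfy

$$\eta'_0\le\pi_0,\qquad\|\eta'\|\ge\|\pi\|-2\varepsilon,\qquad\int_I\!\int(\rho'-\rho^0)^+\,dx\,dt\le\varepsilon.\tag{11}$$

Write $\pi_0-\eta'_0=h\pi_0$ with $0\le h\le1$. Then $h(z(0))\,d\pi(z)$ is a test plan. Apply the same construction to it with $\varepsilon/2$, to the next remainder with $\varepsilon/4$, and so on. The sum $\eta$ of all the resulting measures satisfies $\eta_0=\pi_0$ and $\|\eta-\eta'\|\le2\varepsilon$.

Since $\eta_t$ and $\pi_t$ have equal masses, for almost every $t$,
$$\|\eta_t-\pi_t\|=2\|(\eta_t-\pi_t)^+\|\le4\varepsilon+2\int(\rho'-\rho^0)^+(t,x)\,dx.$$
By (11), the last integral exceeds $\sqrt\varepsilon$ only on a set of times of measure at most $\sqrt\varepsilon$. It remains to take $\varepsilon$ small. ∎

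Part (b) of the first corollary is the Filippov-Ważewski Theorem under (H1) and (H2).

**Corollary 3.2** (a) *Let $O\subset I\times\mathbb R^n$ be relatively open. For almost every solution $z$ of (2) with graph in $O$, there is a bang-bang solution $x$ with graph in $O$ and $x(0)=z(0)$.*

(b) *Almost every solution $z$ of (2) is a locally uniform limit of bang-bang solutions starting at $z(0)$.*

*Proof.* Restrict a test plan to the solutions with graphs in $O$, and apply Theorem 2. The measure $\eta$ is concentrated on a $\sigma$-compact set of bang-bang solutions with graphs in $O$. Their initial states form a set of full measure for $\eta_0=\pi_0$. This proves (a).

For (b), apply (a) to the countably many sets
$$O=\{(t,x):t>\tau\ \text{ or }\ |x-q(t)|<d\},$$
where $\tau<T$ and $d>0$ are rational and $q$ is a polynomial curve with rational coefficients. ∎

We turn to the uniformity question behind [15, 24]. In applications to stability, $W$ below is the complement of a small closed neighbourhood of the attractor.

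**Corollary 3.3** *Let $K\subset W\subset\mathbb R^n$, with $K$ compact and $W$ open. Suppose that no solution of (1) stays in $W$ throughout $I$. Then for each continuous $B:I\to(0,\infty)$ and each $\varepsilon>0$ there is $\tau<T$ such that*
$$\pi\{z:z(t)\in K\ \ \forall t\in[0,\tau]\}<\varepsilon$$
*for every test plan $\pi$ whose density is at most $B(t)$.*

*Proof.* Otherwise there are $\tau_j\to T$ and test plans $\pi^j$ of mass $\varepsilon$ and density at most $B(t)$, concentrated on solutions which stay in $K$ up to time $\tau_j$. On each compact interval these solutions are, for large $j$, uniformly bounded and uniformly Lipschitz. A subsequence therefore converges narrowly to a measure $\pi$ of mass $\varepsilon$ on locally Lipschitz curves in $K$. Its density is at most $B(t)$.

We check that $\pi$ is a test plan. Fix $q\in\mathbb R^n$ and $[a,b]\subset I$, let $H(t,x)=\max_{v\in G(t,x)}q\cdot v$, and set
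$$\Lambda(\pi,H):=\int\Big(q\cdot(z(b)-z(a))-\int_a^bH(t,z(t))\,dt\Big)^+d\pi(z).$$
Then $\Lambda(\pi^j,H)=0$. For continuous $\tilde H$ we have $\Lambda(\pi^j,\tilde H)\to\Lambda(\pi,\tilde H)$. For $\pi$, and for $\pi^j$ with $j$ large, replacing $H$ by $\tilde H$ changes $\Lambda$ by at most
$$\max_{[a,b]}B\cdot\|H-\tilde H\|_{L^1([a,b]\times K)}.$$
Hence $\Lambda(\pi,H)=0$. Letting $q,a,b$ range over rationals and differentiating, we find that $\pi$-almost every curve solves (2).

Corollary 3.2(a), with $O=I\times W$, now gives a solution of (1) which stays in $W$, a contradiction. ∎

For example, consider finitely many bounded autonomous $BV$ fields with bounded divergence. Start their flow under any relaxed open-loop input from Lebesgue measure on $K$. By [2], the density is at most $e^{Ct}$, with $C$ independent of the input. So a single time $\tau$ serves for all inputs, apart from a set of initial states of measure less than $\varepsilon$, which may depend on the input.

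**Corollary 3.4** *For almost every $(t_0,x_0)\in I\times\mathbb R^n$, the inclusion (1) has a bang-bang solution, defined on a neighbourhood of $t_0$, with $x(t_0)=x_0$.*

*Proof.* Let $Q\subset\Omega$ be compact, and choose $\zeta\in C_c^\infty(\Omega)$ with $\zeta\ge0$ and $\zeta=1$ on $Q$. The field $J^0=\zeta\,(1,f_0)$ is admissible by Lemma 2.1(a). Apply Lemma 2.4.

The measure in part (b) is concentrated on a $\sigma$-compact family of bang-bang arcs. The points of these arcs other than their endpoints form a measurable set which contains almost every point of $\{\rho>0\}$. By part (a), $Q\cap\{\rho=0\}$ has measure at most $\varepsilon$, and $\varepsilon$ is arbitrary. ∎

## 4 Counter-examples

In this section $T=\infty$. In each example, approximation fails on a finite interval, even if the initial state is left free.

### 4.1 The exceptional set is needed

This example is of the type found by Pliś [22]. The inclusion
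$$\dot x\in\{-1,1\},\qquad\dot y=|x|+\sqrt{|y|}$$
satisfies (H1) and (H2), and its relaxation has the zero solution. Along a solution of the inclusion itself, $x\ne0$ almost everywhere, so $y$ is strictly increasing and vanishes at most once. Hence $2\operatorname{sign}(y)\sqrt{|y|}$ increases at rate at least one, and $\max_{[0,1]}|y|\ge1/16$.

### 4.2 No weaker integral modulus suffices

Suppose $\omega(h)/h\to\infty$ as $h\downarrow0$. Choose positive numbers $\ell_1\le1/4$ and $\ell_{j+1}\le\ell_j/2$ such that $\omega(h)\ge4(j+2)h$ for $0<h\le\ell_j$. Enumerate the rationals, and let $U\subset\mathbb R$ be the union of the open intervals of length $\ell_j$ centred at them. Define
$$F(x)=\{1\}\quad(x\in U),\qquad F(x)=\{-1,1\}\quad(x\notin U).$$
For $\ell_{j+1}<|h|\le\ell_j$,
$$\int_{\mathbb R}d_H(F(x+h),F(x))\,dx\le4\sum_i\min\{|h|,\ell_i\}\le4(j+2)|h|\le\omega(|h|).$$

The constant curves in $[0,1]\setminus U$, weighted by Lebesgue measure, form a nonzero test plan with density at most one. A solution of (1) cannot cross a point of $U$ downwards. Since $U$ is dense, every solution is nondecreasing, and so satisfies $\dot x=1$ almost everywhere. No constant curve can be approximated.

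Corollary 3.4 is sharp in the same sense. If we put $F=\{-1\}$ outside $U$, the same estimate holds, and every solution still has $\dot x=1$. It must then lie in $U$ at almost every time, so no solution passes through a density point of $\mathbb R\setminus U$.

### 4.3 Hölder continuity does not suffice

The previous example is discontinuous. To obtain a continuous one, we spread the mechanism of Section 4.1 over a set of positive measure.

**Proposition 4.1** There is a map $V:\mathbb R\times\mathbb R^2\to\mathbb R^2$, locally Hölder continuous with every exponent less than one, with the following property. The relaxation of
$$\dot x\in\{-1,1\},\qquad\dot y=V(x,y)\tag{12}$$
has a compact set $\Sigma$ of equilibria of positive measure, and none of them is a uniform limit on $[0,4]$ of solutions of (12).

*Proof.* We write $P(k)$ for a bound of the form $C(k+1)^C$, which may change from line to line.

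Let $D=[-1,1]^2$ and $\gamma_k=(k+2)^{-2}$. Let $D_k$ be the union of the four closed squares of half-side $(1-\gamma_k)/2$ centred at $(\pm\frac12,\pm\frac12)$. The only square of generation $0$ is $D$. The squares of generation $k+1$ are obtained by placing a scaled copy of $D_k$ in each square of generation $k$. Their half-sides $\delta_k$ are comparable to $2^{-k}$, and they shrink to a Cantor set $\Gamma\subset\operatorname{int}D$ of positive area. Let $K\subset\mathbb R$ be compact, nowhere dense and of positive measure, and put $\Sigma=K\times\Gamma$.

There are smooth isotopies $R_{k,s}$, $s\in[0,1]$, supported in $\operatorname{int}D$ and stationary near $s=0$ and $s=1$, such that:

- $R_{k,0}$ is the identity;
- $R_{k,1}$ maps each square of $D_k$, by scaling and translation, onto a square of half-side $1/8$ centred on the horizontal axis;
- the first and second derivatives in $(s,y)$ of $R_{k,s}$ and its inverse are bounded by $P(k)$.

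To construct them, first shrink each square about its centre. In coordinates centred there, use $y\mapsto\beta(|y|_q)\,y$, where $|\cdot|_q$ is the $\ell^q$ norm and $q=2(k+2)^2$. The square lies in $\{|y|_q\le\frac12-\frac{\gamma_k}4\}$. Take $\beta$ smooth and nondecreasing, equal to $1/(4(1-\gamma_k))$ on $[0,\frac12-\frac{\gamma_k}4]$ and to $1$ on $[\frac12-\frac{\gamma_k}8,\infty)$, with two derivatives bounded by $P(k)$. Interpolate linearly with the identity; the radial derivative stays at least $1/4$. Then move the four small squares to the centres $(\pm\frac14,0)$, $(\pm\frac34,0)$ by an isotopy independent of $k$.

Define diffeomorphisms $\Phi_s$, $s\ge0$, by $\Phi_0=\mathrm{id}$ and $\Phi_{k+s}=\Phi_k\circ\tilde R_{k,s}$ for $s\in[0,1]$. Here $\tilde R_{k,s}$ acts as a scaled copy of $R_{k,s}$ in each square of generation $k$. By induction, $\Phi_k$ maps each such square, by scaling and translation, onto a square of half-side $8^{-k}$ centred on the horizontal axis.

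Let $s(x)=1/d(x,K)\in(0,\infty]$. Outside $\Sigma$, let $\theta(x,y)$ be the second coordinate of $\Phi_{s(x)}(y)$. This makes sense because $\Phi_s(y)$ is eventually constant in $s$, locally uniformly for $y\notin\Gamma$. Put $\theta=0$ on $\Sigma$.

The *depth* of $(x,y)$ is the largest $j$ such that $s(x)\ge j$ and $y$ lies in a square of generation $j$. It is infinite exactly on $\Sigma$, and we take it to be $0$ for $y\notin D$, where $\theta=y_2$. At a point of depth $j$ in the square with centre $c$, the function $\theta$ is the second coordinate of
$$8^{-j}R_{j,\min\{s(x)-j,1\}}\big((y-c)/\delta_j\big).$$
Since $|s'|\le s^2$, at such points we have

$$|\theta|\le8^{-j},\qquad|\partial_x\theta|\le8^{-j}P(j),\qquad|\nabla_y\theta|\ge4^{-j}/P(j),\tag{13}$$

where $|\partial_x\theta|$ means the local Lipschitz constant in $x$. The unit vector $\nabla_y\theta/|\nabla_y\theta|$ has local Lipschitz constant at most $2^jP(j)$. The first bound in (13) shows that $\theta$ is continuous at $\Sigma$.

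The function $\varrho(x,y)=d(y,\Gamma)+2^{-s(x)}$ is Lipschitz. On bounded sets, at depth $j$, it satisfies $2^{-j}/P(j)\le\varrho\le C2^{-j}$. For the lower bound, either $s(x)<j+1$, or $y$ lies outside the squares of generation $j+1$ and so $d(y,\Gamma)\ge\delta_{j+1}\gamma_{j+1}/2$. Define
$$V:=A\varrho\,(1+|\log\varrho|)^A\,\frac{\nabla_y\theta}{|\nabla_y\theta|}\quad\text{outside }\Sigma,\qquad V:=0\quad\text{on }\Sigma.$$
Since $1+|\log\varrho|$ is comparable to $j+1$, we can choose $A$ so large that, for $y\in D$ and at depth $j$,

$$V\cdot\nabla_y\theta-|\partial_x\theta|\ge(j+1)^28^{-j}.\tag{14}$$

On bounded sets, at depth $j$, we have $|V|\le2^{-j}P(j)$, and $V$ has local Lipschitz constant at most $P(j)$. Consider a segment of length at most $2^{-j}$. If it avoids the closed set of points of depth at least $j$, the Lipschitz bound applies along it. Otherwise it applies from each endpoint to the nearest such point of the segment, where $|V|\le2^{-j}P(j)$. In both cases the values at the endpoints differ by at most $2^{-j}P(j)$. This gives the Hölder continuity.

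Finally, let a solution of (12) on $[0,\tau]$ have $y(t)\in D$ throughout, and write $\theta(t)=\theta(x(t),y(t))$. The times at which it lies in $\Sigma$ form a closed set. This set contains no interval, since $K$ is nowhere dense and $\dot x=\pm1$. At those times $\theta=0$, and by (14) $\theta$ is strictly increasing on each complementary interval. Hence there is at most one such time, and $\theta$ is strictly increasing.

If $8^{-i-1}<|\theta|\le8^{-i}$, the depth is at most $i$, so (14) gives $\dot\theta\ge(i+1)^28^{-i}$. Therefore
$$\tau\le\sum_{i\ge0}\frac2{(i+1)^2}<4.$$
Every solution thus has $y(t)\notin D$ for some $t\in[0,4]$. The points of $\Sigma$ are equilibria of the relaxation, and $\Gamma$ has positive distance from the complement of $D$. ∎

## A Appendix

We state here the two results from the literature on which the proofs depend. The first is obtained by taking the Steiner point of $K\cap\{y:|y-u|\le2d(u,K)\}$; see [6, Section 9.4].

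**Theorem 3** There are a constant $L$, depending only on $n$, and a map $p(K,u)\in K$, defined for nonempty compact convex $K\subset\mathbb R^n$ and $u\in\mathbb R^n$, such that $p(K,u)=u$ for $u\in K$ and
$$|p(K,u)-p(K',u')|\le L\big(d_H(K,K')+|u-u'|\big).$$
□

The second is Theorem C of Smirnov [23], specialized to integrable fields. We use the formulation of Paolini and Stepanov [19].

**Theorem 4** Let $J\in L^1(\mathbb R^N,\mathbb R^N)$ have divergence $\operatorname{Div}J$ equal to a finite measure. Suppose $J$ is acyclic: whenever $\lambda$ is measurable, $0\le\lambda\le1$ and $\operatorname{Div}(\lambda J)=0$, one has $\lambda J=0$. Then there is a finite positive Borel measure $\eta$ on Lipschitz curves $\gamma:[0,1]\to\mathbb R^N$, taken up to reparametrization, such that for every bounded Borel vector field $\Psi$,
$$\int\Psi\cdot J=\iint_0^1\Psi(\gamma(s))\cdot\gamma'(s)\,ds\,d\eta(\gamma),\qquad\|J\|=\iint_0^1|\gamma'(s)|\,ds\,d\eta(\gamma).$$
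The distributions of $\gamma(0)$ and $\gamma(1)$ are $(\operatorname{Div}J)^+$ and $(\operatorname{Div}J)^-$, respectively. □
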